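\documentclass{amsart}

\usepackage[english]{babel}
\usepackage[T1]{fontenc}
\usepackage[top=3cm,bottom=3cm,left=3cm,right=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true, allcolors=black]{hyperref}

\theoremstyle{remark}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{main}{Theorem}
\newtheorem*{mainc}{Corollary}

\begin{document}
\title{Lifting curves to embeddings by colouring corners}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Neumann-Coto and Arenas proved that a curve on an orientable surface with self-intersection number $i$ lifts to an embedding in a covering of degree less than $5(i+1)$. We give a short proof, which lowers the constant $5$ to $14/3$, and to $3$ on surfaces with boundary.
\end{abstract}

\maketitle

\section*{Introduction}

This paper concerns three numbers attached to a free homotopy class $\alpha$ of closed curves on a connected orientable surface $\Sigma$:

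\begin{itemize}
\item $i(\alpha)$, the least number of double points of a curve of the class in general position.
\item $n(\alpha)$, for compact $\Sigma$, the least number of crossings between a curve of the class and a graph that cuts $\Sigma$ into a disc.
\item $d(\alpha)$, the least number of sheets of a covering in which a curve of the class has a closed embedded lift.
\end{itemize}

Scott \cite{S} showed that $d(\alpha)$ is finite. Patel \cite{P} bounded it in terms of hyperbolic length, and Aougab, Gaster, Patel and Sapir \cite{AGPS} in terms of $i(\alpha)$ and the topology of $\Sigma$. In the other direction, Gaster \cite{G} found curves with $d(\alpha)\geq i(\alpha)+1$ for every value of $i(\alpha)$. Answering a question of Rivin \cite{R}, Neumann-Coto and Arenas \cite{NA} proved that $d(\alpha)<5(i(\alpha)+1)$ on every orientable surface. They deduced this from the stronger inequality $d(\alpha)<5n(\alpha)$ for essential (that is, not null-homotopic) curves. Theirs is the only proof that we know of. Here we give a simpler one, with a slightly better constant.

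\begin{main}
An essential curve $\alpha$ with minimal self-intersections on a compact orientable surface $\Sigma$ has a closed embedded lift in a covering of degree at most $\frac{14}{3}n(\alpha)$. If $\Sigma$ has boundary, degree at most $3n(\alpha)$ is enough.
\end{main}

\begin{mainc}
On any orientable surface, every class satisfies $d(\alpha)\leq\frac{14}{3}(i(\alpha)+1)<5(i(\alpha)+1)$.
\end{mainc}

We keep the outline of \cite{NA}: cut $\Sigma$ along closed curves, lift the resulting arcs of $\alpha$ so that they end on distinct boundary circles of degree $1$, and double the covering so that the other circles can be matched. The difficulty lies in the middle step. In \cite{NA} it requires a hierarchy whose arcs join different boundary circles, built from a maximal planar subgraph (Lemma 9 there), and then an analysis of cases to find sheets in which the circles can be closed (Lemma 10 and the remark after it).

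A parity observation makes both unnecessary. When \emph{any} family of disjoint arcs cuts a surface into a polygon, the polygon has an even number of corners, so these can be coloured alternately black and white. A path that goes at most once around a boundary circle, including the circle itself, then lifts to just two copies of the polygon: its black corners go in one and its white corners in the other. As a result, each of the $n=n(\alpha)$ crossings of $\alpha$ with the graph costs either one sheet or three. An averaging argument arranges that at most $\frac23n$ of them cost three, and after doubling we have at most $2(n+2\cdot\frac23n)=\frac{14}{3}n$ sheets.

Besides the outline, we owe to \cite{NA} the statement of Lemma \ref{ni}, the use of a double covering for a non-separating arc, and the idea of changing sheets only once in each turn of a spiral. The completion of partial coverings goes back to M. Hall \cite{H}; see also \cite{S}. All of this is proved below. The two results that we quote are K\"onig's edge-colouring theorem and a theorem of Hass and Scott. The second serves only to pass from one curve in the class to all the minimal ones. We do not settle whether $d(\alpha)\leq 2n(\alpha)$, as asked in \cite{NA}.

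\bigskip

{\sl How the paper is arranged}.

\bigskip

In Chapter 1 we remove some annuli from $\Sigma$ and write $\alpha$ as a short sequence of paths that either cross an annulus or run along its boundary. In Chapter 2 we distribute these paths among sheets and assemble the covering.

\section{Intersections and boundary words}

Unless we say otherwise, $\Sigma$ is compact and orientable and $\alpha$ is essential. We use the same symbol for a curve and its class.

\begin{lemma}
\label{ni}
$n(\alpha)\leq i(\alpha)+1$.
\end{lemma}

\begin{proof}
The image $\Gamma$ of a curve with $k$ double points is a connected graph with first Betti number $k+1$. Triangulate $\Sigma$ with $\Gamma$ in the $1$-skeleton, and extend a maximal tree of $\Gamma$ to a maximal tree $T$ of the $1$-skeleton. The cells dual to the vertices, glued only along the edges dual to $T$, form a disc. The other dual edges cut $\Sigma$ into this disc, and they cross $\Gamma$ once for each of its $k+1$ edges outside $T$.
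\end{proof}

For the rest of this chapter $\Sigma$ is closed and $n=n(\alpha)$.

\begin{lemma}
\label{annuli}
There are a non-empty union $U$ of disjoint annuli in $\Sigma$ and disjoint arcs $\mu_1,\dots,\mu_q$ cutting $S=\overline{\Sigma-U}$ into a disc, with the following property. Some curve in $\alpha$ meets $U$ in $h\leq\frac23n$ disjoint embedded arcs, and crosses the $\mu_j$ at most $n-h$ times in all.
\end{lemma}

\begin{proof}
Take a curve and a graph $G$ that realize $n$. The first Betti number of $G$ is at least $2$. So we can make $G$ trivalent by pruning its leaves, forgetting vertices of degree $2$ and splitting vertices of degree more than $3$. It still cuts $\Sigma$ into a disc, and there are no new crossings.

K\"onig's theorem \cite{K} says that the edges of a finite bipartite multigraph of maximum degree $3$ can be labelled $1,2,3$ so that edges with a common vertex have different labels. Apply it to $G$ subdivided at the midpoints of its edges. Then each vertex of $G$ has one half-edge with each label, and the two halves of an edge have different labels. Let $K_r$ be the union of the edges of $G$ that have a half labelled $r$. Each edge lies in exactly two of $K_1,K_2,K_3$, so some $K_r$ is crossed $h\leq\frac23n$ times.

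The half-edges labelled $r$ match the vertices of $G$ bijectively with the edges of $K_r$. Hence $K_r$ contains every vertex, and each of its components has Euler characteristic $0$. As $\Sigma$ is orientable, a thin regular neighbourhood $U$ of $K_r$ consists of annuli. The edges outside $K_r$ give the arcs $\mu_j$.
\end{proof}

Let $D$ be the disc obtained by cutting $S$ along the $\mu_j$. Its boundary consists of $2q$ \textit{sides} $\mu_j^{\pm}$, alternating with $2q$ arcs of $\partial S$, which we call \textit{corners}. Colour the corners alternately black and white. Then
\begin{equation}
\text{\textit{two different corners of the same colour are never adjacent to the same side.}}\tag{$*$}
\end{equation}
For each circle $c$ of $\partial S$, fix an arc $\mu_c$ among the $\mu_j$ with exactly one end on $c$. There is one because $\partial S$ is disconnected, so some side lies between a corner in $c$ and a corner not in $c$.

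A \textit{passage} is a path in $U$ from one boundary circle of an annulus to the other, and a \textit{letter} is a crossing of some $\mu_j$ in a given direction. Consider a curve that lies in $S$ except for finitely many passages. Its \textit{word} is its cyclic sequence of letters and passages. These divide the rest of the curve into \textit{segments}, which are paths in $D$. A segment ends on a side when it reaches a letter, and on a corner when it reaches a passage. Since $D$ is a disc, the word determines the curve up to homotopy.

A \textit{run} is a non-empty string of letters read by travelling along a circle of $\partial S$ without turning back. Each segment between consecutive letters of a run follows a corner, and we identify it with that corner. The \textit{height} of the run is the largest number of times that one corner occurs in this way. Thus a single letter is a run of height $0$. We assign \textit{weights}, which will count sheets, as follows:
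\[
\begin{array}{c|cccc}
 & \text{passage} & \text{run of height }0 & \text{run of height }1 & \text{run of height }t\geq2\\ \hline
\text{weight} & 3 & 1 & 3 & t+5
\end{array}
\]

\begin{lemma}
\label{word}
There is a curve in $\alpha$ whose word is divided into runs and passages of total weight at most $\frac73n$, and in which no segment joins a side to itself, a corner to itself, or a corner to an adjacent side.
\end{lemma}

\begin{proof}
Start with the curve of Lemma \ref{annuli}, and regard each of its letters as a run. An arc of the curve in $U$ that is not a passage cuts off a disc from $U$. Push it to an embedded arc of $\partial S$; its letters, if any, form a run of height at most $1$. The total weight is now at most $(n-h)+3h\leq\frac73n$. Identify each annulus with $S^1\times[0,1]$ so that the passages are vertical.

Suppose that the path $b$ between two consecutive passages is homotopic in $S$, fixing its ends, to a path $b'$ in a circle $c$ of $\partial S$. We may assume that $b'$ does not turn back. Let $w$ be the total weight of the runs in $b$. Since $\mu_c$ has at most one end on each circle, a run of height $t$ crosses it at most $t+1$ times, so $b$ crosses it at most $w$ times. The same holds for $b'$, whose crossings with $\mu_c$ all have the same sign. Hence $b'$ passes no point of $c$ more than $w+1$ times. Replace $b$ and the two passages by the vertical projection of $b'$ to the other boundary circle of their annulus. This is a homotopy. It removes weight $w+6$ and adds at most one run, of height at most $w+1$ and so of weight at most $w+6$. It also lowers the number of passages, so we can repeat it until no such path $b$ remains.

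Next, if a segment joins a side to itself, cancel the two letters at its ends. If a segment joins a corner to an adjacent side, push it and the letter at that side into $U$, making them part of the passage that ends at the corner. These moves only delete first or last letters of runs, so they do not raise the weight, and eventually none is possible. They change the paths between passages by homotopies that keep the ends in $\partial S$, so these paths still cannot be homotoped into $\partial S$. In particular, no segment joins a corner to itself.
\end{proof}

\section{Bounds for the degree of a covering}

We have changed $\alpha$ with no regard for its double points. The next lemma shows that nothing is lost by doing so.

\begin{lemma}
\label{minimal}
If some curve in $\alpha$ has a closed embedded lift in a covering of $\Sigma$, then so does every curve in $\alpha$ with minimal self-intersections.
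\end{lemma}

\begin{proof}
Hass and Scott \cite[Theorem 4.2]{HS} proved that a curve in general position on an orientable surface, if it has more double points than its class requires, has a singular monogon or bigon. A singular monogon is a null-homotopic subloop. A singular bigon is a pair of subarcs, disjoint in the parameter circle, that join the same two points and are homotopic fixing their ends.

By lifting a homotopy, we see that a minimal curve in $\alpha$ has a closed lift homotopic to an embedding. If the lift were not embedded it would have a singular monogon or bigon, and the same parameter intervals would give one for the minimal curve. Deleting the subloop, or exchanging the two subarcs and rounding the corners, would then lower its number of double points.
\end{proof}

Now let $\Sigma$ be closed, let $\alpha$ be the curve given by Lemma \ref{word}, and let $W$ be its total weight. Its word is not empty, because $\alpha$ is essential. By the \textit{arcs} of $\alpha$ we mean the paths between consecutive passages. Call an arc \textit{parallel} if it is a single segment joining the two corners adjacent to one side, and let $e$ be the number of parallel arcs. Coverings are allowed to be disconnected.

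\begin{lemma}
\label{sheets}
There is a covering $A$ of $S$, of degree at most $W-e$, in which the non-parallel arcs of $\alpha$ have disjoint embedded lifts, after a homotopy fixing their ends. The ends of these lifts lie on pairwise different circles of $\partial A$, all of degree $1$. If there are no passages, a curve homotopic to $\alpha$ has a closed embedded lift in $A$.
\end{lemma}

\begin{proof}
A \textit{sheet} is a copy of $D$. To \textit{lay out} a path is to place each of its segments in a sheet and, at each letter, to glue the side where one segment ends to the side where the next begins. A \textit{joint} is a segment of $\alpha$ that is not inside a run. There is one joint after each run or passage, and we charge it one unit of that weight. Lay out the non-parallel arcs (or all of $\alpha$, if there are no passages) and the circles on which they end, as follows.

\begin{enumerate}
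\item[(a)] Each joint that is not a parallel arc gets a sheet of its own, in which we draw it embedded.

\item[(b)] Each run of height $1$ gets two sheets, one for its black corners and one for its white corners.

\item[(c)] Each run of height $t\geq2$ along a circle $c$ gets at most $t+4$ sheets. Its crossings with $\mu_c$ divide it into at most $t$ full turns and two end portions. Neither end portion repeats a corner, and each gets two sheets as in (b). A full turn is an embedded arc from $\mu_c^{\pm}$ to $\mu_c^{\mp}$ in $S$ cut along $\mu_c$. It gets one sheet, in which $\mu_j^+$ is glued to $\mu_j^-$ for all $\mu_j\neq\mu_c$.

\item[(d)] Each passage gets two sheets, one black and one white. Suppose that an end of the passage meets a joint placed in (a), at a corner $v$ of a circle $c$. Lay out the closed curve $c$, putting $v$ in the sheet of that joint and every other corner of $c$ in the sheet of its colour. The two ends of the passage lie on different circles, so no corner is put twice in these two sheets.
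\end{enumerate}

This takes at most $W-e$ sheets, and no side of a sheet is glued twice. For the black and white sheets this is $(*)$, and for the full turns it is clear. In the sheet of a joint, each end of the joint uses either the side on which it lies or the two sides adjacent to its corner. The two ends use no side in common, by Lemma \ref{word} and because the joint is not a parallel arc.

For each $j$, equally many copies of $\mu_j^+$ and of $\mu_j^-$ remain free. Gluing them in pairs gives a covering $A$ of $S$. Each sheet holds either one embedded piece of $\alpha$ or a set of disjoint corners, which we push slightly into the interior. So the lifts are disjoint and embedded. Each circle laid out in (d) is a component of $\partial A$ of degree $1$. Only one of its corners lies in the sheet of a joint, so it contains exactly one end of a lifted arc.
\end{proof}

\begin{theorem}
\label{degree}
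An essential curve $\alpha$ with minimal self-intersections on a compact orientable surface $\Sigma$ has a closed embedded lift in a covering of degree at most $\frac{14}{3}n(\alpha)$. If $\Sigma$ has boundary, degree at most $3n(\alpha)$ is enough.
\end{theorem}

\begin{proof}
By Lemma \ref{minimal} we may change $\alpha$ by any homotopy. A disconnected covering will do, since we can keep the component that contains the lift.

Suppose that $\Sigma$ is closed, and take $\alpha$ and $p\colon A\to S$ as in Lemma \ref{sheets}. A parallel arc, drawn embedded, separates some side $\mu_j^{\pm}$ from $\mu_j^{\mp}$ in $D$. A path joining these two sides closes up to a simple curve in $S$ that crosses the arc once. Cut two copies of $S$ along this curve and reglue them crosswise. In the resulting double covering all boundary circles have degree $1$, and a lift of the arc joins two different ones. Let $E$ be the disjoint union of these $e$ double coverings.

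Since $S$ is connected, it has a homeomorphism $\phi$ that exchanges the two boundary circles $c,c'$ of every annulus of $U$. Let $A'$ be a second copy of $A$, with projection $\phi\circ p$. For every $k$, the covering $A\sqcup A'\sqcup E$ has as many boundary circles of degree $k$ over $c$ as over $c'$. Each passage singles out two circles of degree $1$, one over each boundary circle of its annulus: the one where the preceding lifted arc ends and the one where the next begins. No circle is singled out twice, so these pairs extend to a pairing of all the circles over $c$ with circles of equal degree over $c'$, for every annulus.

Join each pair by a connected covering of the annulus of the same degree. We obtain a covering of $\Sigma$ of degree at most
\[
2(W-e)+2e=2W\leq\tfrac{14}{3}\,n(\alpha).
\]
Each passage can be made embedded by a homotopy fixing its ends, and it lifts to an annulus of its own, where it connects two consecutive lifted arcs. Thus $\alpha$ has a closed embedded lift. If there are no passages, this lift is already in $A$.

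If $\Sigma$ has boundary, let $G$ realize $n(\alpha)$. As $G\cup\partial\Sigma$ is connected, $G$ has a spanning forest $K$ each of whose components meets $\partial\Sigma$ once. A thin neighbourhood $U$ of $K\cup\partial\Sigma$ is a collar, and the other edges of $G$ cut $S=\overline{\Sigma-U}$ into a disc, whose corners we colour as before. Push the arcs of $\alpha\cap U$ into $\partial S$ and cancel letters as in Lemma \ref{word}. This leaves at most $n(\alpha)$ runs, of height at most $1$, and no passages. The proof of Lemma \ref{sheets}, using only (a) and (b), gives a closed embedded lift in a covering of $S$ of degree at most $3n(\alpha)$. This covering extends over the collar.
\end{proof}

Example. Let $\Sigma$ have genus $g\geq1$ and one boundary circle $c$, and let $\alpha=c^k$. The word of $\alpha$ has $4gk$ letters, so taking a new sheet at every letter gives degree $4gk$. But the word consists of $k$ runs of height $1$, and the colouring gives degree at most $3k$ whatever the genus.

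\begin{corollary}
On any orientable surface, every class satisfies $d(\alpha)\leq\frac{14}{3}(i(\alpha)+1)<5(i(\alpha)+1)$.
\end{corollary}

\begin{proof}
If $\alpha$ is null-homotopic then $d(\alpha)=1$. If $\alpha$ is essential and $\Sigma$ is compact, combine Theorem \ref{degree} with Lemma \ref{ni}. If $\Sigma$ is not compact, take a regular neighbourhood of a minimal curve, and add to it the complementary regions that have compact closure and miss $\partial\Sigma$. The resulting compact subsurface is a retract of $\Sigma$. Apply the compact case to it, and pull the covering back by the retraction.
\end{proof}

\end{document}
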